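\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ES}{\mathcal{E}^*}
\newcommand{\es}{E^*}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Exceptional Set for Binary Egyptian Fractions]
{A Short Proof of the Asymptotic Formula for the Exceptional Set
for Binary Egyptian Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an integer $a\ge3$, let $E_a(N)$ count the $n\le N$ for which $a/n$
is not a sum of two unit fractions. We give a short proof of the formula
$$E_a(N)\sim C(a)\frac{N(\log\log N)^{2^{m-1}-1}}{(\log N)^{1-1/2^m}}$$
of Huang and Vaughan, in which $m$ is an explicit function of $a$. A parity
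argument replaces the structure theory of the exceptional set, and the
Dirichlet series are needed only on the real axis.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

\noindent For a positive integer $a$, let $\E_a$ be the set of positive
integers $n$ for which the equation
\begin{equation}\label{e1.1}
\frac an=\frac1x+\frac1y
\end{equation}
cannot be solved in positive integers $x$ and $y$, and put
$$E_a(N)=\#\{n\in\E_a:n\le N\}.$$
The choices $x=y=2n$ and $x=y=n$ show that $E_1(N)=E_2(N)=0$, so only the
case $a\ge3$ is of interest.

Hofmeister and Stoll \cite{HS} obtained the sieve bound
$$E_a(N)\ll_a\frac{N}{(\log N)^{1/\phi(a)}}$$
in 1985. The asymptotic behaviour of $E_a(N)$ was later determined by Huang
and Vaughan \cite{HV}. They describe explicitly the integers which make up
the bulk of $\E_a$, first for odd prime powers $a$ and then in general.
These integers fall into overlapping families, each of which is counted by
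Delange's Tauberian theorem, and the overlaps and the remaining integers
are estimated separately. A close relative of the problem is that of
counting integers with no divisor in a given residue class. This was
treated by Banks, Friedlander and Luca \cite{BFL} for prime moduli, and by
Narkiewicz and Radziejewski \cite{NR} for general moduli.

The object of this note is a simpler proof of the theorem of \cite{HV}.

\begin{thm}[Huang and Vaughan]\label{t1.1}
Fix $a\ge3$. Define $m=m(a)\ge1$ to be $1$ if $4\mid a$, and otherwise to
be the largest integer such that $2^m\mid p-1$ for every odd prime
$p\mid a$. Then there is a constant $C(a)>0$, depending on $a$ alone, such
that as $N\to\infty$
$$E_a(N)\sim C(a)\frac{N(\log\log N)^{2^{m-1}-1}}{(\log N)^{1-1/2^m}}.$$
\end{thm}

In Section \ref{s2} we partition the integers coprime to $a$ into finitely
many types, in such a way that the solubility of \eqref{e1.1} depends only
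on the type. Since the types are disjoint, it suffices to bound their sizes
and to exhibit one insoluble type attaining the bound. A parity argument
gives the bound for all $a$ at once. The extremal types do not have to be
classified, and there are no overlaps to estimate.

Section \ref{s3} contains the analysis. Chebyshev's identity, applied to
all the insoluble types together, reduces the count to a logarithmic sum
with positive weights. Such a sum is governed by the behaviour of its
Dirichlet series as $s\to1+$ through real values, and for each type this
is read off from a product formula. We quote only Karamata's Tauberian
theorem and two classical facts about primes in progressions. The theorem
is deduced in Section \ref{s4}.

Several ingredients are borrowed. The reduction to $(n,a)=1$ and, in an
equivalent form, Lemma \ref{lem2.1} are in \cite{HV}. Both \cite{BFL} and
\cite{HV} single out the classes containing many prime factors of $n$ and
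then work modulo the subgroup they generate. The bound $2^{m-1}-1$ in Lemma
\ref{lem2.3} is proved in \cite{HV} by induction on $m$. We obtain it
instead by following the growth of a set of subproducts, a standard device
in zero-sum theory which is used in \cite{BFL} through the theorems of
Cauchy--Davenport and Chowla. Sorting integers by the number of their prime
factors in each class is customary in the theory of non-unique
factorisation \cite{GH}. Finally, the combination of Chebyshev's identity
with a real Tauberian theorem is Wirsing's method \cite{Wi} for
multiplicative functions; here it is applied to a set whose indicator
function need not be multiplicative.

In what follows $p$ and $q$ denote primes, $N$ and $s$ are real, and
implied constants may depend on $a$. We write $G=(\Z/a\Z)^*$ and
$\phi=\phi(a)=|G|$. The class of $n$ in $G$ is $\overline n$, but the bar
is omitted from $\pm1$. Subsets of a group are multiplied elementwise, and
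prime factors are always counted with multiplicity.

\section{The Structure of $\E_a$}\label{s2}

\subsection{Two elementary lemmata}\label{s2.1}

Put
$$\ES_a=\{n\in\E_a:(n,a)=1\},\qquad \ES_a(N)=\{n\in\ES_a:n\le N\},$$
and $\es_a(N)=\#\ES_a(N)$. For $n=q_1\cdots q_l$ coprime to $a$ define
$$\cS(n)=\prod_{j=1}^{l}\{\overline{q_j}^{\,-1},1,\overline{q_j}\}
\subseteq G,$$
with $\cS(1)=\{1\}$. This set contains $1$ and is closed under inversion,
and $\cS(nn')=\cS(n)\cS(n')$.

\begin{lem}\label{lem2.1}
Suppose that $(n,a)=1$. Then $n\in\ES_a$ if and only if $-1\notin\cS(n)$.
In particular, every divisor of a member of $\ES_a$ belongs to $\ES_a$.
\end{lem}

\begin{proof}
The elements of $\cS(n)$ are the classes $\overline d\,\overline n^{\,-1}$
with $d\mid n^2$, and \eqref{e1.1} may be written as $(ax-n)(ay-n)=n^2$. In
any solution $ax>n$, so $d=ax-n$ is a positive divisor of $n^2$ with
$d\equiv-n\pmod a$. Conversely, for such a divisor we also have
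$n^2/d\equiv-n\pmod a$, and $x=(n+d)/a$, $y=(n+n^2/d)/a$ is a solution. The
last assertion holds because $\cS(n')\subseteq\cS(n)$ when $n'\mid n$.
\end{proof}

The next lemma contains all that we need to know about $G$.

\begin{lem}\label{lem2.2}
\begin{enumerate}[(i)]
\item There is a $g\in G$ with $g^{2^{m-1}}=-1$. If $H$ is any subgroup of
$G$ with $-1\notin H$, then $gH$ has order $2^m$ in $G/H$.
\item There is a subgroup $H_0$ of index $2^m$ in $G$ with $-1\notin H_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $m=1$, take $g=-1$. If $m\ge2$, then $4\nmid a$, so $G$ is the
product of the cyclic groups $(\Z/p^\gamma\Z)^*$ with $p$ odd and
$p^\gamma\,\|\,a$. Each of these has order divisible by $2^m$ and has $-1$
as its only element of order $2$, so we may take any $g$ whose components
all have order $2^m$. The second assertion follows from $g^{2^m}=1$ and
$g^{2^{m-1}}\notin H$.

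(ii) Let $u=4$ if $4\mid a$, and otherwise let $u$ be an odd prime factor
of $a$ with $2^m\,\|\,u-1$. In the cyclic group $(\Z/u\Z)^*$ the elements
of odd order form a subgroup of index $2^m$ which omits $-1$. Let $H_0$ be
its inverse image under the surjection $G\to(\Z/u\Z)^*$.
\end{proof}

\subsection{The exceptional types}\label{s2.2}

A \emph{type} is a vector $\tau=(\tau_c)_{c\in G}$ with entries in
$\{0,1,\dots,\phi\}$. For $n$ coprime to $a$, let $\Omega_c(n)$ be the
number of prime factors of $n$ in the class $c$. We say that $n$ has type
$\tau$ when $\tau_c=\min(\Omega_c(n),\phi)$ for every $c\in G$. To a type
$\tau$ we attach
$$\cW=\{c\in G:\tau_c=\phi\},\qquad w=|\cW|,\qquad
t=\sum_{c\notin\cW}\tau_c,$$
and a list $c_1,\dots,c_t$ in which each $c\notin\cW$ occurs $\tau_c$
times. A product of at least $\phi$ copies of $\{c^{-1},1,c\}$ is the
subgroup $\langle c\rangle$ generated by $c$. Hence, for every $n$ of type
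$\tau$, the set $\cS(n)$ is equal to
\begin{equation}\label{e2.1}
\cS_\tau=\langle\cW\rangle\prod_{j=1}^t\{c_j^{-1},1,c_j\}.
\end{equation}
We call $\tau$ \emph{exceptional} if $-1\notin\cS_\tau$. By Lemma
\ref{lem2.1}, $\ES_a$ consists precisely of the integers of exceptional
type.

Both exponents in Theorem \ref{t1.1} come from the following lemma.

\begin{lem}\label{lem2.3}
Every exceptional type has $w\le\phi/2^m$, and if $w=\phi/2^m$, then
$t\le2^{m-1}-1$. There is an exceptional type with $w=\phi/2^m$ and
$t=2^{m-1}-1$.
\end{lem}

\begin{proof}
Let $\tau$ be exceptional and put $H=\langle\cW\rangle$. As
$H\subseteq\cS_\tau$, we have $-1\notin H$, and so $w\le|H|\le\phi/2^m$ by
Lemma \ref{lem2.2}(i).

Suppose that $w=\phi/2^m$. Then $\cW=H$, so no $c_j$ lies in $H$, and $G/H$
is cyclic of order $2^m$, generated by $gH$. Thus $-H$ is the only element
of order $2$ in $G/H$, and it lies in every non-trivial subgroup. For
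$0\le j\le t$ let $\cT_j$ be the image in $G/H$ of
$\prod_{i\le j}\{c_i^{-1},1,c_i\}$, so that
$$\{H\}=\cT_0\subseteq\cT_1\subseteq\dots\subseteq\cT_t.$$
Each $\cT_j$ contains the identity and is closed under inversion, and by
\eqref{e2.1} it omits $-H$. On pairing elements with their inverses we see
that $|\cT_j|$ is odd. Moreover every inclusion is strict. For if
$\cT_j=\cT_{j-1}$, then $\cT_{j-1}$ is closed under multiplication by
$c_jH$, so it contains the non-trivial subgroup $\langle c_jH\rangle$, and
hence $-H$. Therefore
$$2t+1\le|\cT_t|\le2^m-1,$$
that is, $t\le2^{m-1}-1$.

For the last assertion take $\tau_c=\phi$ for $c\in H_0$, take
$\tau_g=2^{m-1}-1$, and let all other entries vanish. Since $g\notin H_0$
and $2^{m-1}-1<\phi$, this type has the required $w$ and $t$. The set
$\cS_\tau$ is the union of the cosets $g^jH_0$ with $|j|<2^{m-1}$. As
$gH_0$ has order $2^m$, none of these is $g^{2^{m-1}}H_0=-H_0$, so $\tau$
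is exceptional.
\end{proof}

\section{The Analytic Tools}\label{s3}

\noindent We use two standard facts about the primes in a class $c\in G$
(see \cite[Chapters 4, 20 and 22]{Da}). The first is Dirichlet's formula
\begin{equation}\label{e3.1}
P_c(s):=\sum_{\overline p=c}\frac1{p^s}
=\frac1\phi\log\frac1{s-1}+\beta_c+o(1)\qquad(s\to1+),
\end{equation}
where $\beta_c$ is a constant; this expresses the non-vanishing of
$L(1,\chi)$ for the non-principal characters $\chi$ modulo $a$. The second
is the prime number theorem for a fixed modulus,
\begin{equation}\label{e3.2}
\sum_{p\le y,\ \overline p=c}\log p\sim\frac y\phi\qquad(y\to\infty).
\end{equation}

We also quote Karamata's theorem. The form below is
\cite[Theorem 1.7.1]{BGT} for the non-decreasing function
$U(y)=\sum_{\log n\le y}\lambda_n/n$.

\begin{lem}[Karamata]\label{lem3.1}
Let $\lambda_n\ge0$, let $B>0$, $\alpha>0$ and $t\ge0$, and suppose that
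$\sum\lambda_nn^{-s}$ converges for $s>1$ and satisfies
$$\sum_{n=1}^\infty\frac{\lambda_n}{n^s}\sim
\frac{B}{(s-1)^{\alpha}}\Big(\log\frac1{s-1}\Big)^t\qquad(s\to1+).$$
Then
$$\sum_{n\le N}\frac{\lambda_n}n\sim
\frac B{\Gamma(1+\alpha)}(\log N)^\alpha(\log\log N)^t\qquad(N\to\infty).$$
\end{lem}

The Dirichlet series of a single type is easily evaluated.

\begin{lem}\label{lem3.2}
For every type $\tau$ there is a constant $B_\tau>0$ such that
$$F_\tau(s):=\sum_{n\text{ of type }\tau}\frac1{n^s}\sim
\frac{B_\tau}{(s-1)^{w/\phi}}\Big(\log\frac1{s-1}\Big)^t\qquad(s\to1+).$$
\end{lem}

\begin{proof}
Let $Z_{c,k}(s)$ be the sum of $n^{-s}$ over the integers $n$ which are
products of exactly $k$ primes, all in the class $c$. By unique
factorisation,
\begin{equation}\label{e3.3}
F_\tau(s)=\prod_{c\notin\cW}Z_{c,\tau_c}(s)\
\prod_{c\in\cW}\ \sum_{k\ge\phi}Z_{c,k}(s).
\end{equation}
We have $Z_{c,0}=1$ and $Z_{c,1}=P_c$. For $k\ge2$, each term $n^{-s}$ of
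$Z_{c,k}(s)$ occurs at most $k!$ times in the expansion of $P_c(s)^k$, and
exactly $k!$ times if $n$ is squarefree. Hence
$$0\le Z_{c,k}(s)-\frac{P_c(s)^k}{k!}\le P_c(2s)P_c(s)^{k-2}.$$
Since $P_c(2s)$ is bounded, \eqref{e3.1} gives, for each fixed $k\ge0$,
\begin{equation}\label{e3.4}
Z_{c,k}(s)\sim\frac1{k!\,\phi^k}\Big(\log\frac1{s-1}\Big)^k.
\end{equation}
On the other hand, \eqref{e3.1} also gives
$$\sum_{k\ge0}Z_{c,k}(s)=\prod_{\overline p=c}(1-p^{-s})^{-1}
=\exp\Big(P_c(s)+\sum_{\overline p=c}\sum_{j\ge2}\frac1{jp^{js}}\Big)
\sim\frac{A_c}{(s-1)^{1/\phi}}$$
for some $A_c>0$, because the double sum converges at $s=1$. By
\eqref{e3.4}, removing the terms with $k<\phi$ does not affect this
asymptotic formula. The lemma now follows from \eqref{e3.3}.
\end{proof}

It remains to relate $\es_a(N)$ to a sum to which Lemma \ref{lem3.1}
applies. For $n\in\ES_a$ put
$$\rho(n)=1-\frac{|\cS(n)|}{\phi},\qquad\text{and let}\qquad
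M(N)=\sum_{n\in\ES_a(N)}\frac{\rho(n)}n.$$
The weight $\rho(n)$ depends only on the type of $n$, and
$1/\phi\le\rho(n)<1$ since $-1\notin\cS(n)$. As we shall see, it is the
density of the primes $p$ for which $pn\in\ES_a$.

\begin{lem}\label{lem3.3}
As $N\to\infty$,
$$\es_a(N)\log N=(1+o(1))NM(N)+O(N).$$
\end{lem}

\begin{proof}
Let $\Lambda$ be von Mangoldt's function, and for $n\in\ES_a$ and $y\ge1$
put
$$\psi_n(y)=\sum_{l\le y,\ nl\in\ES_a}\Lambda(l).$$
Since $\ES_a$ contains every divisor of each of its members, Chebyshev's
identity $\log k=\sum_{nl=k}\Lambda(l)$ gives
\begin{equation}\label{e3.5}
\sum_{k\in\ES_a(N)}\log k=\sum_{n\in\ES_a(N)}\psi_n(N/n).
\end{equation}
The left side is $\es_a(N)\log N+O(N)$, as $\sum_{k\le N}\log(N/k)\le N$.

Now let $n\in\ES_a$ and $p\nmid a$. The set
$\cS(pn)=\cS(n)\{\overline p^{\,-1},1,\overline p\}$ contains $-1$ exactly
when $\cS(n)$ contains $-\overline p$ or $-\overline p^{\,-1}$. These two
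conditions are equivalent, because $\cS(n)$ is closed under inversion. Thus
$pn\in\ES_a$ if and only if $p$ lies in one of the $\rho(n)\phi$ reduced
classes outside $-\cS(n)$. Higher powers of primes contribute
$O(\sqrt y\log y)$ to $\psi_n(y)$, so \eqref{e3.2} shows that
$\psi_n(y)\sim\rho(n)y$ as $y\to\infty$. This is uniform in $n$, since
there are only finitely many classes and $\rho(n)\ge1/\phi$. For bounded
$y$, both $\psi_n(y)$ and $\rho(n)y$ are bounded independently of $n$.
Hence for each $\varepsilon>0$ there is a $K=K(a,\varepsilon)$ such that
$$|\psi_n(y)-\rho(n)y|\le\varepsilon\rho(n)y+K
\qquad(n\in\ES_a,\ y\ge1).$$
The right side of \eqref{e3.5} therefore differs from $NM(N)$ by at most
$\varepsilon NM(N)+KN$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{t1.1}}\label{s4}

\noindent Write $\rho_\tau=1-|\cS_\tau|/\phi$, which is positive when
$\tau$ is exceptional. Then
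$$\sum_{n\in\ES_a}\frac{\rho(n)}{n^s}
=\sum_{\tau\text{ exceptional}}\rho_\tau F_\tau(s),$$
and the sum on the right is finite. By Lemmata \ref{lem2.3} and
\ref{lem3.2}, its terms of largest order as $s\to1+$ are those with
$w=\phi/2^m$ and $t=2^{m-1}-1$, and there is at least one such term. If
$B>0$ denotes the sum of $\rho_\tau B_\tau$ over these types, then
$$\sum_{n\in\ES_a}\frac{\rho(n)}{n^s}\sim
\frac{B}{(s-1)^{1/2^m}}\Big(\log\frac1{s-1}\Big)^{2^{m-1}-1}.$$
With $C^*(a)=B/\Gamma(1+2^{-m})$, Lemma \ref{lem3.1} gives
$$M(N)\sim C^*(a)(\log N)^{1/2^m}(\log\log N)^{2^{m-1}-1}.$$
In particular $M(N)\to\infty$, and Lemma \ref{lem3.3} yields
\begin{equation}\label{e4.1}
\es_a(N)\sim C^*(a)\frac{N(\log\log N)^{2^{m-1}-1}}{(\log N)^{1-1/2^m}}
\end{equation}
for every $a\ge3$.

Finally we remove the condition $(n,a)=1$. Writing $a/n$ in lowest terms
as $b/n'$, we find that
$$E_a(N)=\sum_{b\mid a}\es_b(bN/a).$$
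The terms with $b\le2$ vanish. For the others $m(b)\ge m(a)$: this is
trivial if $4\mid a$, and otherwise it holds because $4\nmid b$ and every
odd prime factor of $b$ divides $a$. By \eqref{e4.1} with $b$ in place of
$a$, the terms with $m(b)>m(a)$ are of smaller order than the term $b=a$.
This proves Theorem \ref{t1.1}, with
$$C(a)=\sum_{\substack{b\mid a,\ b\ge3\\ m(b)=m(a)}}\frac ba\,C^*(b)>0.$$

We close with a remark on the constant. Every subgroup of index $2^m$ which
omits $-1$ contributes to $C(a)$, and such a subgroup need not be a product
of subgroups of the factors $(\Z/p^\gamma\Z)^*$. For $a=15$ an example is
$\{\overline1,\overline2,\overline4,\overline8\}$, which is missing from
the list in Section 2.3 of the arXiv version of \cite{HV}. This does not
affect the statement of the theorem, and the sum over types above includes
all such subgroups automatically.

\begin{thebibliography}{9}

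\bibitem{BFL}
W. D. Banks, J. B. Friedlander and F. Luca, \emph{Integers without divisors
from a fixed arithmetic progression}, Forum Math. \textbf{20} (2008),
1005--1037; arXiv:math/0604036.

\bibitem{BGT}
N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation},
Cambridge University Press, 1987.

\bibitem{Da}
H. Davenport, \emph{Multiplicative Number Theory}, third edition, Springer,
2000.

\bibitem{GH}
A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations:
Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{HS}
G. Hofmeister and P. Stoll, \emph{Note on Egyptian fractions}, J. Reine
Angew. Math. \textbf{362} (1985), 141--145.

\bibitem{HV}
J.-J. Huang and R. C. Vaughan, \emph{On the exceptional set for binary
Egyptian fractions}, Bull. Lond. Math. Soc. \textbf{45} (2013), 861--874;
arXiv:1111.2574.

\bibitem{NR}
W. Narkiewicz and M. Radziejewski, \emph{Integers without divisors in a
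given progression}, Monatsh. Math. \textbf{164} (2011), 75--85.

\bibitem{Wi}
E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber
multiplikative Funktionen}, Math. Ann. \textbf{143} (1961), 75--102.

\end{thebibliography}

\end{document}
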